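\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Dual towers of groups and their actions on cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nested sequence of finite groups is an $r$-dual tower if induction and restriction along it satisfy $\Res\Ind-\Ind\Res=rI$. Using the classification of complex reflection groups, Gaetz showed that if $r$ is one or prime then the $n$-th group of such a tower is $(\Z/r\Z)\wr S_n$ and the Bratteli diagram is the $r$-th power of Young's lattice. This paper gives a short elementary proof, by letting each group act on the cosets of its predecessor and counting fixed points. With one more lemma the method applies to every $r$, and proves Gaetz's conjecture that all dual towers of groups are towers of wreath products.
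\end{abstract}

\maketitle

\section{Introduction}

\subsection{Differential posets and dual graded graphs}

Stanley's differential posets \cite{Stanley} and Fomin's dual graded graphs \cite{Fomin} are modeled on Young's lattice $Y$, the graph in which two partitions are adjacent when their diagrams differ by one box. Let $P$ be a multigraph whose vertices are divided into finite ranks $P_0,P_1,\ldots$, with $|P_0|=1$ and with edges only between consecutive ranks. Let $U$ and $D$ be the linear operators sending a vertex to the sum of its upper and of its lower neighbors respectively, counted with multiplicity. Then $P$ is an \textit{$r$-dual graded graph} if $DU-UD=rI$, and an \textit{$r$-differential poset} if it also has no multiple edges. The Cartesian power $Y^r$ is an example of both. We write $dY$ for the graph obtained from $Y$ by giving each edge multiplicity $d$.

\subsection{Towers of groups}

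Let $\mf{G}:\{e\}=G_0\subseteq G_1\subseteq G_2\subseteq\cdots$ be a \textit{tower of groups}, that is, an infinite chain of finite groups. Its \textit{Bratteli diagram} $P(\mf{G})$ has the irreducible complex characters of $G_n$ as its vertices of rank $n$, and its edge multiplicities are the multiplicities in restrictions from $G_n$ to $G_{n-1}$. An \textit{isomorphism of towers} is a sequence of group isomorphisms $G_n\to G_n'$, each extending the one before. Isomorphic towers have isomorphic Bratteli diagrams.

Let $R(G_n)$ be the space of complex class functions on $G_n$. Induction and restriction give maps $\Ind:R(G_n)\to R(G_{n+1})$ and $\Res:R(G_n)\to R(G_{n-1})$, where $\Res$ is taken to be zero on $R(G_0)$.

\begin{definition}[\cite{MR,Gaetz}]
For a positive integer $r$, the tower $\mf{G}$ is \textit{$r$-dual} if $P(\mf{G})$ is an $r$-dual graded graph, or equivalently if on every $R(G_n)$ we have
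\begin{equation}\label{eq:dual}
\Res\Ind-\Ind\Res=rI.
\end{equation}
It is \textit{$r$-differential} if moreover $P(\mf{G})$ has no multiple edges.
\end{definition}

\begin{example}\label{ex:wreath}
Let $H$ be a group of order $r$ and write $[n]=\{1,\ldots,n\}$. The wreath product $H\wr S_n$ is the group of the $r^nn!$ permutations of $H\times[n]$ of the form
\[
(h,i)\mapsto(a_ih,\sigma(i)),\qquad a_1,\ldots,a_n\in H,\quad \sigma\in S_n.
\]
When $H=\Z/r\Z$, these are exactly the permutations that commute with $(h,i)\mapsto(h+1,i)$. For $k\le n$ we identify $H\wr S_k$ with the subgroup fixing every point outside $H\times[k]$, and so obtain a tower $H\wr\mf{S}$.

Let $d_1,\ldots,d_m$ be the degrees of the irreducible characters of $H$. The branching rule for wreath products (see \cite[Theorem 4.1]{Okada}) states that
\[
P(H\wr\mf{S})\cong(d_1Y)\times\cdots\times(d_mY).
\]
This graph is $r$-dual, and it is $Y^r$ when $H$ is abelian.
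\end{example}

Our main purpose is to give a simple proof of the following theorem.

\begin{theorem}[Gaetz \cite{Gaetz}]\label{thm:main}
Suppose that $r$ is one or prime and that $\mf{G}$ is an $r$-dual tower of groups. Then $G_n\cong(\Z/r\Z)\wr S_n$ for every $n\ge0$, and $P(\mf{G})\cong Y^r$.
\end{theorem}

The proof is contained in Section \ref{sec:main}. In Section \ref{sec:general} we extend it to arbitrary $r$, which establishes both parts of the conjecture made in \cite{Gaetz}.

\begin{theorem}\label{thm:general}
Let $r$ be any positive integer, let $\mf{G}$ be an $r$-dual tower of groups, and put $H=G_1$. Then $|H|=r$ and $\mf{G}$ is isomorphic to $H\wr\mf{S}$. Hence $P(\mf{G})\cong(d_1Y)\times\cdots\times(d_mY)$, with the $d_i$ as in Example \ref{ex:wreath}. If $\mf{G}$ is $r$-differential, then $H$ is abelian and $P(\mf{G})\cong Y^r$.
\end{theorem}

\subsection{Relation to earlier work}

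Differential towers of groups were defined by Miller and Reiner \cite{MR}. The proof of Theorem \ref{thm:main} in \cite{Gaetz} is an induction on $n$, whose base case goes through the groups of order $2r^2$. Its inductive step uses Clifford theory and the local structure of the Bratteli diagram to study the normal closure of $G_n$ in $G_{n+1}$, constructs a reflection representation, and then appeals to the Shephard--Todd classification \cite{ST}. The proof below needs none of these steps. It uses the formula for an induced class function and some counting, and it treats each $G_n$ directly. As in \cite{Gaetz}, the branching rule in Example \ref{ex:wreath} is quoted to name the Bratteli diagram once the groups and their inclusions are known.

The preliminary facts in Section \ref{sec:facts} are largely known, although we prove all of them. The description of $\Ind\Res$ as multiplication by a permutation character is standard, and is applied to towers by Agarwal and Gaetz \cite[Section 4]{AG}, following Okada \cite{Okada}. The order of $G_n$ is computed in \cite{AG,Gaetz} by counting paths. Park and Sitaraman \cite[Section 4.2]{PS} prove, for a wider class of chains of groups, that conjugacy classes do not fuse, and they give a formula for class sizes of which Proposition \ref{prop:facts}(c) is a special case. Coordinatizing a system of blocks to embed a group in a wreath product is a classical device (see \cite{DM}). To my knowledge the use of these facts to identify the groups is new, as is Theorem \ref{thm:general} for composite $r$.

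\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\mf{G}$ be an $r$-dual tower. For $n\ge1$ the group $G_n$ acts transitively on
\[
X_n=G_n/G_{n-1}.
\]
Let $\pi_n(g)$ be the number of points of $X_n$ fixed by $g\in G_n$, and put $\pi_0=0$. We write $g^G$ for the conjugacy class of $g$ in $G$. The \textit{support} of a permutation is the set of points it moves.

For prime $r$, the plan is to show that a generator of $G_1$ acts on $X_n$ as an $r$-cycle, that its conjugates are disjoint, and that $G_n$ is the centralizer of their product.

\subsection{Facts about the action on cosets}\label{sec:facts}

In this subsection $r$ is arbitrary.

\begin{lemma}\label{lem:basic}
For $n\ge0$ and $g\in G_n$ we have
\begin{itemize}
\item[(a)] $\pi_{n+1}(g)=\pi_n(g)+r$;
\item[(b)] $g^{G_{n+1}}\cap G_n=g^{G_n}$.
\end{itemize}
\end{lemma}

\begin{proof}
For a class function $f$ on $G_{n-1}$, the value of $\Ind f$ at $g$ is the sum of $f(a^{-1}ga)$ over the cosets $aG_{n-1}\in X_n$ fixed by $g$. Thus $\Ind\Res$ acts on $R(G_n)$ as multiplication by $\pi_n$ (by convention when $n=0$), and \eqref{eq:dual} becomes
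\[
\Res\Ind f=(\pi_n+r)f\qquad\text{for all }f\in R(G_n).
\]
Taking $f=1$ gives (a). Now take $f$ to be the indicator function of $g^{G_n}$. The class function $\Ind f$ is then nonzero at $g$, hence on all of $g^{G_{n+1}}$, but it vanishes on $G_n\setminus g^{G_n}$. This gives (b).
\end{proof}

\begin{prop}\label{prop:facts}
Let $1\le k\le n$.
\begin{itemize}
\item[(a)] We have $|X_n|=rn$ and $|G_n|=r^nn!$.
\item[(b)] Each element of $G_k$ moves equally many points in $X_k$ and in $X_n$. The action of $G_n$ on $X_n$ is faithful.
\item[(c)] Each $t\in G_1\setminus\{e\}$ moves exactly $r$ points of $X_n$, and $|t^{G_n}|=n\,|t^{G_1}|$.
\item[(d)] If an orbit of $G_k$ on $X_n$ has at least $rk$ points, then it has exactly $rk$ points and $G_k$ fixes every point outside it.
\end{itemize}
\end{prop}

\begin{proof}
(a) Lemma \ref{lem:basic}(a) gives $[G_n:G_{n-1}]=\pi_n(e)=rn$.

(b) The same lemma gives $rn-\pi_n(g)=rk-\pi_k(g)$ for $g\in G_k$. If $g\ne e$ and $k$ is least with $g\in G_k$, then $g$ moves the coset $G_{k-1}\in X_k$, so it moves some point of $X_n$.

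(c) The element $t$ moves all $r$ points of $X_1=G_1$, so the first claim follows from (b). For $n\ge2$, count the pairs $(s,x)\in t^{G_n}\times X_n$ with $sx=x$. Each $s$ fixes $r(n-1)$ points. Each $x$ has stabilizer conjugate to $G_{n-1}$, so by Lemma \ref{lem:basic}(b) it is fixed by $|t^{G_{n-1}}|$ of the elements $s$. Hence $(n-1)|t^{G_n}|=n|t^{G_{n-1}}|$, and the second claim follows.

(d) The number of orbits of a finite group is the average number of fixed points of its elements. The average of $\pi_k$ over $G_k$ is therefore $1$, and since $\pi_n=\pi_k+r(n-k)$ on $G_k$, this group has $1+r(n-k)$ orbits on $X_n$. So the points outside the given orbit, of which there are at most $r(n-k)$, form $r(n-k)$ orbits.
\end{proof}

From now on we regard $G_n$ as a group of permutations of $X_n$.

\subsection{The groups}\label{sec:groups}

Fix $n\ge1$. If $r=1$, then $G_n$ consists of $n!$ permutations of $n$ points, so it is $S_n$.

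Let $r$ be prime. Then $G_1$ is cyclic of order $r$; let $t$ be a generator. By Proposition \ref{prop:facts}(c), $t$ is an $r$-cycle on $X_n$ and has exactly $n$ conjugates $t_1,\ldots,t_n$ in $G_n$. Their supports cover $X_n$ because $G_n$ is transitive. Since $|X_n|=rn$, these $n$ supports of size $r$ are disjoint. The $t_i$ therefore commute, and as conjugation permutes them,
\[
z=t_1t_2\cdots t_n
\]
is central in $G_n$. Identify $X_n$ with $(\Z/r\Z)\times[n]$ so that $t_i$ sends $(h,i)$ to $(h+1,i)$. The permutations commuting with $z$ then form the group $(\Z/r\Z)\wr S_n$. This group contains $G_n$ and has the same order, so
\[
G_n=(\Z/r\Z)\wr S_n.
\]

\subsection{The Bratteli diagram}\label{sec:diagram}

To determine $P(\mf{G})$ we must also identify the inclusions. Write $H=\Z/r\Z$. We claim that the identification of $X_n$ with $H\times[n]$ can be chosen so that
\begin{equation}\label{eq:standard}
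G_k=H\wr S_k\qquad\text{for all }k\le n.
\end{equation}
As the orders agree, it suffices that $G_k$ fix every point outside $H\times[k]$.

If $r$ is prime, use Proposition \ref{prop:facts}(c) to number the $t_i$ so that $t^{G_k}=\{t_1,\ldots,t_k\}$ for $1\le k\le n$. Then $H\times[k]$ is an orbit of $G_k$, and Proposition \ref{prop:facts}(d) proves the claim.

If $r=1$ and $2\le k\le n$, take $c\in G_k$ acting on $X_k$ as a $k$-cycle. By Proposition \ref{prop:facts}(b), each of $c,c^2,\ldots,c^{k-1}$ moves $k$ points of $X_n$, and hence moves every point that $c$ moves. So $c$ has an orbit of size $k$ on $X_n$, and by Proposition \ref{prop:facts}(d) the set of points moved by $G_k$ has size $k$. These sets are nested, so we can number the points to make them the sets $[k]$. This proves the claim.

By \eqref{eq:standard}, for each $n$ there is an isomorphism $G_n\to H\wr S_n$ carrying $G_k$ onto $H\wr S_k$ for all $k\le n$. There are finitely many such isomorphisms for each $n$, and each restricts to one for $n-1$. K\H{o}nig's lemma gives an infinite compatible sequence of them, which is an isomorphism of towers $\mf{G}\cong H\wr\mf{S}$. Hence $P(\mf{G})\cong Y^r$ by Example \ref{ex:wreath}, and Theorem \ref{thm:main} is proved. \qed

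\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Let $\mf{G}$ be an $r$-dual tower and put $H=G_1$, a group of order $r$. The case $r=1$ was settled above, so assume $r\ge2$, and fix $n\ge2r$. We again show that the supports of the conjugates of nonidentity elements of $H$ partition $X_n$.

For $1\le k\le n$ let $T_k$ be the union of the classes $t^{G_k}$ with $t\in H\setminus\{e\}$. By Lemma \ref{lem:basic}(b), distinct classes of $H$ lie in distinct classes of $G_k$, and $T_n\cap G_{n-1}=T_{n-1}$. By Proposition \ref{prop:facts}(c), each element of $T_n$ moves exactly $r$ points of $X_n$, and
\begin{equation}\label{eq:count}
|T_k|=k(r-1).
\end{equation}

\subsection{The blocks}

For $x\in X_n$, let $K_x$ consist of $e$ and the elements of $T_n$ that move $x$. Note that $gK_xg^{-1}=K_{gx}$ for $g\in G_n$.

\begin{lemma}\label{lem:blocks}
The set $K_x$ is a subgroup of order $r$, and the support of each of its nonidentity elements is the orbit $K_xx$.
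\end{lemma}

\begin{proof}
By transitivity we may assume that the stabilizer of $x$ is $G_{n-1}$. Then $K_x=\{e\}\cup(T_n\setminus T_{n-1})$, which has $r$ elements by \eqref{eq:count}. Let $K$ be the group it generates. Since $K$ is generated by $r-1$ elements that move $r$ points each, every element of $K$ moves at most $r(r-1)$ points of $X_n$.

The group $G_{n-1}$ normalizes $K$, so $N=K\cap G_{n-1}$ is normal in $G_{n-1}$. Suppose $N\neq\{e\}$. As $G_{n-1}$ is faithful and transitive on $X_{n-1}$, no point of $X_{n-1}$ is fixed by all of $N$, so $N$ has at most $|X_{n-1}|/2$ orbits there. Averaging fixed points, we find an element of $N$ which moves at least
\[
r(n-1)/2>r(r-1)
\]
points of $X_{n-1}$. By Proposition \ref{prop:facts}(b) it moves as many points of $X_n$, a contradiction.

Thus $N=\{e\}$, which means that $K$ acts regularly on $Kx$. An element of $K_x\setminus\{e\}$ therefore moves every point of $Kx$. It moves only $r$ points in all, so $|K|=|Kx|\le r$. Hence $K=K_x$, and the support of that element is $Kx$.
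\end{proof}

If $y\in K_xx$, the lemma gives $K_x\subseteq K_y$, so $K_x=K_y$ and $K_xx=K_yy$. The sets $K_xx$ therefore partition $X_n$ into $n$ \textit{blocks} of size $r$, which $G_n$ permutes transitively. For a block $B$, write $K_B$ for the group $K_x$ with $x\in B$. It acts regularly on $B$, and $T_n$ is the disjoint union of the sets $K_B\setminus\{e\}$.

\subsection{The tower}

If two elements of $H\setminus\{e\}$ had different blocks as their supports, their product would be an element of $H$ moving $2r$ points, contrary to Proposition \ref{prop:facts}(c). So $H=K_{B_1}$ for some block $B_1$. Then $T_k$ is the union of the sets $K_{gB_1}\setminus\{e\}$ with $g\in G_k$, and \eqref{eq:count} shows that $B_1$ has exactly $k$ images under $G_k$. Number the blocks so that these images are $B_1,\ldots,B_k$ for each $k$. Their union is an orbit of $G_k$ of size $rk$, so by Proposition \ref{prop:facts}(d),
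\begin{equation}\label{eq:fixes}
G_k\text{ fixes every point outside }B_1\cup\cdots\cup B_k.
\end{equation}

In particular $G_{n-1}$ fixes each point of $B_n$, and by its order it is the full stabilizer of each. Conjugating, we see that an element of $G_n$ which fixes a point fixes every point of its block. Equivalently, two elements of $G_n$ which agree at a point agree on its block.

Choose $x\in B_1$ and elements $g_i\in G_n$ with $g_iB_1=B_i$, and identify $X_n$ with $H\times[n]$ by giving the point $g_ihx$ the label $(h,i)$. Suppose that $g\in G_n$ sends $(e,i)$ to $(a,j)$. Then $gg_i$ and $g_ja$ agree at $x$, hence on $B_1$, so $g$ sends $(h,i)$ to $(ah,j)$ for all $h\in H$. Thus $G_n\subseteq H\wr S_n$. By \eqref{eq:fixes} we have $G_k\subseteq H\wr S_k$ for all $k\le n$, and comparing orders gives \eqref{eq:standard}.

This holds for every $n\ge2r$, so the last paragraph of Section \ref{sec:diagram} yields an isomorphism $\mf{G}\cong H\wr\mf{S}$, and Example \ref{ex:wreath} gives $P(\mf{G})$. Finally, the $d_i$ are the edge multiplicities between ranks $0$ and $1$. If $\mf{G}$ is $r$-differential they all equal $1$, so $H$ is abelian and $P(\mf{G})\cong Y^r$. \qed

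\begin{remark}
For general $r$, identifying $G_2$ requires the groups above it. Let $E$ be the extraspecial group $2^{1+4}_+$ of order $32$, and let $V$ be a Klein four-subgroup meeting the center trivially. Each linear character $\chi$ of $V$ extends to four of the sixteen linear characters of $E$, and the one remaining irreducible character of $E$ restricts to the regular character $\rho$ of $V$. Thus $\Res\Ind\chi=4\chi+\rho$ and $\Ind\Res\chi=\rho$, so the chain $\{e\}\subset V\subset E$ satisfies \eqref{eq:dual} with $r=4$ in ranks $0$ and $1$. But $E\not\cong V\wr S_2$, since their centers have orders $2$ and $4$.
\end{remark}

\end{document}
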